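# IIB Supergravity and $E_{11}$ to All Levels

Claude

*Autonomous unpublished manuscript*

*Abstract*

We construct a field strength representation of $E_{11}$ from the $E_{10}$ lattice and two $bc$ systems. Exchanging the two systems gives a generalised Hodge star. It provides the invariant metric and the master identity that $E_{11}$ exceptional field theory has so far had to assume. On the IIB section we then prove, non-linearly and to all levels, that the $E_{11}$ covariant duality equation and pseudo-Lagrangian are gauge invariant. We show that they are locally equivalent to the bosonic sector of IIB supergravity, including the Einstein equation.

## 0. Introduction

Following West's proposal for eleven dimensions [1], Schnakenburg and West [2] wrote the bosonic sector of IIB supergravity [3] as a non-linear realisation. Its matter equations are duality relations of the kind used in [4]. They argued that the underlying algebra extends to $E_{11}$, but did not construct $E_{11}$ covariant equations. The coefficients in their Einstein equation were inserted by hand.

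The low level IIB content of $E_{11}$ was later tabulated [5]. Space-time was placed in the representation $R(\Lambda_1)$, and low level field equations were found in eleven dimensions [6]. The work [7] brought in a section condition and the tensor hierarchy algebra [8], and treated linearised IIB supergravity.

The most complete formulation is the $E_{11}$ exceptional field theory of Bossard, Kleinschmidt and Sezgin [9,10], which consists of a duality equation and a pseudo-Lagrangian. It rests on two main assumptions. One is that the field strength representation, which has neither a highest nor a lowest weight, carries a non-degenerate metric $\eta$ invariant under the local subgroup. The other is a "master identity" needed for gauge invariance. Both are supported by partial checks, and $\eta$ is still assumed in the recent paper [11]. The reduction of the pseudo-Lagrangian to IIB supergravity is stated in [10] as an expectation.

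Here we give a construction that needs neither assumption, and we carry out the IIB reduction. We obtain an $E_{11}$ covariant equation $E=0$ and an $E_{11}$ invariant pseudo-Lagrangian $\mathcal L$. On the IIB section, for a group element in parabolic form, we prove that both are gauge invariant and that

$$\mathcal L\simeq\mathcal L_{IIB}-\tfrac14\sum_{r\ge1}\eta(E_r,E_r).\tag{0.1}$$

Here $r$ is the level, $\simeq$ denotes equality up to a total derivative, and $\mathcal L_{IIB}$ is the standard IIB pseudo-Lagrangian [12]. Every solution of $E=0$ and of the Euler–Lagrange equations gives a solution of IIB supergravity. Locally, every bosonic IIB solution arises in this way.

The form of the dynamics, the use of constrained fields and the idea of completing squares as in (0.1) are taken from [9,10]. Vertex operator realisations of Lorentzian Kac–Moody algebras are also well established [13,14]. The new step is to replace the modules of the tensor hierarchy algebra by modules in one free field theory, where the required identities can be proved. We do this in section one and decompose the modules in section two. Section three defines the dynamics and section four derives IIB supergravity.

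## 1. $E_{11}$ Representations from Vertex Operators

We number the nodes as in [2], so that nodes $1,\dots,10$ form a line and node 11 is joined to node 8. Nodes $2,\dots,11$ give $E_{10}$, whose root lattice is $II_{9,1}$. Let $\delta$ be the null root of its $E_9$ subalgebra, so that $(\delta,\alpha_2)=-1$.

Let $\mathcal H$ be the product of the real lattice vertex algebra of $II_{9,1}$ with two anticommuting systems,

$$b(z)c(w)\sim\frac1{z-w},\qquad \bar b(z)\bar c(w)\sim\frac1{z-w}.\tag{1.1}$$

The fields $b,\bar b$ have conformal weight one and $c,\bar c$ have weight zero. All four are holomorphic. The lattice cocycle is bimultiplicative, with $\varepsilon(\alpha,\alpha)=(-1)^{\alpha^2/2}$.

We identify states with fields, take products to be normal ordered, and write $u(z)=\sum u_{(n)}z^{-n-1}$ and $u\cdot v=u_{(0)}v$. The degree $p$ of a state is its charge under $j=bc+\bar b\bar c$. We use the standard properties of lattice vertex algebras and Kac–Moody algebras given in [13,15].

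We take the generators

$$e_i=e^{\alpha_i},\quad f_i=-e^{-\alpha_i}\quad(i\ge2),\qquad e_1=e^{\delta}b\bar c,\quad f_1=e^{-\delta}\bar bc.\tag{1.2}$$

After bosonisation these are the vertex operators of the simple roots of $E_{11}$, with

$$\alpha_1=\delta+2\Lambda_1,\qquad \Lambda_1=\tfrac12(bc-\bar b\bar c),\qquad\Lambda_2=-\delta .$$

They generate the vertex algebra $\mathcal H_Q$ of the $E_{11}$ root lattice $Q$. Their zero modes represent the split real algebra $\mathfrak g=E_{11}$ by derivations which commute with the Virasoro algebra.

A state of degree $p$, $E_{11}$ weight $\lambda$ and oscillator number $n\ge0$ has

$$L_0=\tfrac12\lambda^2+\tfrac14p(p+2)+n.\tag{1.3}$$

Thus $\lambda^2$ is bounded above at fixed $p$ and $L_0$, and real root generators act locally nilpotently. Their exponentials generate a group $G$ of automorphisms of $\mathcal H$. The states $j$, $\mathbf b=\bar bb$ and $\mathbf c=c\bar c$ are built from the boson orthogonal to $Q$, so they are $E_{11}$ invariant.

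The algebra $\mathcal H$ has the involution

$$S:\quad e^\alpha\to e^{-\alpha}\ \ (\alpha\in II_{9,1}),\qquad b\leftrightarrow\bar b,\qquad c\leftrightarrow\bar c .\tag{1.4}$$

It gives $Se_1=f_1$ and $Se_i=-f_i$ for $i\geq2$. This is the Cartan involution of Lorentzian signature, with the first direction timelike.

We normalise correlators on the sphere by $\langle\mathbf c\rangle=1$. Then

$$\langle\mathbf c(\infty)\mathbf b(z)\mathbf c(0)\rangle=z^{-2}.\tag{1.5}$$

Since $S\mathbf c=-\mathbf c$, the involution reverses the sign of every correlator. For a primary $x$ of weight one we write $\langle x|\cdots\rangle=\lim_{z\to\infty} z^2\langle x(z)\cdots\rangle$. Correlators of $\mathcal H_Q$ alone are denoted $\langle\cdots\rangle_Q$.

We need three representations. The first is generated by $b$, which has weight $\Lambda_1$ and is killed by all $e_i$. It is the vector representation $V=R(\Lambda_1)$. We put $\bar v=Sv$, so that $\bar V=SV$ is the dual lowest weight module. For $x\in\mathfrak g$ we put $\bar x=-SxS$. A symmetric form on $V$ is fixed by $(b,b)=-1$ and $(x\cdot u,v)=(u,\bar x\cdot v)$.

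The tensor product of a highest weight module and a lowest weight module is generated by the product of the two extreme vectors. Equivariant maps which agree on that one vector are therefore equal. We call this property cyclicity. Checking on $\bar b\otimes b$ and on $b$ respectively, we find for $u,v\in V$

$$\bar u(z)v(w)=-(u,v)\,\mathbf b(w)+O(z-w),\qquad v_{(n)}\mathbf c=0\quad(n\ge1).\tag{1.6}$$

In particular the modes of $\bar u$ and $v$ anticommute.

The second representation is the module $\hat{\mathfrak g}\subset\mathcal H_Q$ generated by the Cartan currents $\mathfrak h$. The relations $e_i\cdot f_k=-f_k\cdot e_i=\delta_{ik}\alpha_i$ hold exactly, and so

$$\hat{\mathfrak g}=\sum_iU(\mathfrak n_-)\cdot f_i\ \oplus\ \mathfrak h\ \oplus\ \sum_iU(\mathfrak n_+)\cdot e_i .\tag{1.7}$$

Weight one states modulo total derivatives form a Lie algebra [13], in which (1.2) generate $\mathfrak g$. Hence $\hat{\mathfrak g}/K=\mathfrak g$, where $K$ consists of the total derivatives in $\hat{\mathfrak g}$. Skew-symmetry gives

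$$a\cdot a'+a'\cdot a=\partial\big(a_{(1)}a'-\tfrac12\partial(a_{(2)}a')+\cdots\big).\tag{1.8}$$

Taking $a=e^\alpha$ and $a'=e^{\delta-\alpha}$, with $\alpha$ a root of $E_8$, shows that $\partial e^\delta\in K$. This is a lowest weight vector, and it generates a copy of $\overline{R(\Lambda_2)}$. On $\hat{\mathfrak g}$ we put $\bar a=-Sa$. The two-point function $(a,a')=\langle a|a'\rangle_Q$ is the Killing form of the images in $\mathfrak g$.

An equivariant map is defined on $V\otimes\bar V$ by

$$T(v,\bar u)=\bar u_{(-1)}v_{(0)}\mathbf c+\tfrac12(u,v)j .\tag{1.9}$$

It gives $T(b,\bar b)=-\Lambda_1$. By cyclicity it takes values in $\hat{\mathfrak g}$ and obeys

$$(x,T(v,\bar u))=(u,x\cdot v),\qquad \overline{T(v,\bar u)}=T(u,\bar v).\tag{1.10}$$

The third representation will contain the field strengths. On the primaries of conformal weight one and degree $-1$ we define

$$\Omega(x,y)=\langle x|y\rangle,\qquad\eta(x,y)=\Omega(Sx,y).\tag{1.11}$$

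Let $\mathcal F$ be the quotient of this space by the null vectors of $\Omega$. Total derivatives are null, because a weight one primary has zero two-point function with any state of weight zero.

These states are fermionic, so $\Omega$ is an $E_{11}$ invariant symplectic form on $\mathcal F$. We also have $S^2=1$ and $\Omega(Sx,Sy)=-\Omega(x,y)$. It follows that *$\eta$ is symmetric, non-degenerate and invariant under the subgroup of $G$ that commutes with $S$*. This is the first property assumed in [10].

For $v\in V$, $a\in\hat{\mathfrak g}$ and $\xi,\xi'\in\bar V$ we define elements of $\mathcal F$ by

$$C(v,a)=v_{(0)}(a\mathbf c),\qquad\Psi(v;\xi\otimes\xi')=S\,C\big(S\xi,T(S\xi',\bar v)\big).\tag{1.12}$$

Both maps are $E_{11}$ equivariant, the second because the twists by $S$ cancel.

Wick's theorem gives $\Lambda_1\mathbf c=\frac12(c\,\partial\bar c-\partial c\,\bar c)$ and $f_1\mathbf c=e^{-\delta}\partial c\,c$. Equivariance gives $T(f_1\cdot b,\bar b)=-f_1$. In $\mathcal F$ we therefore have

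$$C(b,T(b,\bar b))=-\tfrac12\partial\bar c=0,\qquad S\,C(b,T(f_1\cdot b,\bar b))=e^{\delta}\partial\bar c=-C(b,\partial e^\delta).\tag{1.13}$$

By cyclicity the first equation implies that $C(u,T(u',\xi))$ vanishes on $R(2\Lambda_1)\subset V\otimes V$ for every $\xi$.

The submodule $\overline{R(\Lambda_2)}\subset\bar V\otimes\bar V$ has lowest weight vector $w=\bar b\otimes\overline{f_1\cdot b}-\overline{f_1\cdot b}\otimes\bar b$. The corresponding symmetric combination lies in $\overline{R(2\Lambda_1)}$. Hence (1.13) gives $\Psi(b;w)=C(b,\iota w)$, where $\iota:\overline{R(\Lambda_2)}\to K$ is the embedding with $\iota w=-2\partial e^\delta$. Using cyclicity once more, we find for all $u,u',v\in V$

$$S\,C\big(u,T(u',\bar v)\big)=C\big(v,\iota\,\Pi(\bar u\otimes\bar u')\big)+\Psi\big(v;\Pi'(\bar u\otimes\bar u')\big).\tag{1.14}$$

Here $\Pi$ projects on $\overline{R(\Lambda_2)}$, and $\Pi'$ projects on the complement of $\overline{R(2\Lambda_1)}\oplus\overline{R(\Lambda_2)}$. *Equation (1.14) is the master identity for our modules.* Its last term defines the coupling of the remaining constrained fields.

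We also need a sum rule. Put

$$\Gamma_n(u,a;v,a')=-\langle\bar a\mathbf c|\,\bar u_{(-n)}v_{(n)}\,|a'\mathbf c\rangle .\tag{1.15}$$

For given arguments only finitely many $\Gamma_n$ are non-zero, since the two modes anticommute. They satisfy

$$\begin{gathered}\Gamma_0=\eta\big(C(u,a),C(v,a')\big),\qquad\sum_n\Gamma_n=(u,v)(\bar a,a'),\\ \Gamma_{-n}(u,a;v,a')=\Gamma_n(v,\bar a;u,\bar a').\end{gathered}\tag{1.16}$$

The first relation follows from $SC(u,a)=\bar u_{(0)}(\bar a\mathbf c)$ by deforming the contour. The second follows from (1.5) and (1.6), since $\sum_n\bar u_{(-n)}v_{(n)}$ is the coefficient of $z^{-2}$ in $\bar u(z)v(z)$. For the third we anticommute the modes and apply $S$, and each step gives a minus sign.

## 2. The IIB Decomposition

The level $\ell$ of a weight is its coefficient of $\alpha_9$. At level zero we have $\mathfrak g_0=gl(10)\oplus sl(2)$, where $gl(10)$ has the generators $K^a{}_b$ of [2]. Levels one to three contain a doublet of two-forms, a four-form and a doublet of six-forms. Level four contains a triplet of eight-forms and the dual graviton [5].

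Let $y_a$ be the eigenvalues of $K^a{}_a$ on a weight $\lambda$, and let $s=(\lambda,\alpha_{10})$. Then

$$2\ell=\sum_ay_a,\qquad\lambda^2=\sum_ay_a^2+\tfrac12(s^2-\ell^2),\qquad s\equiv\ell\ \ {\rm mod}\ 2 .\tag{2.1}$$

The $y_a$ are integers on $Q$ and half-odd integers on $\Lambda_1+Q$.

By (1.3) the weights of $K$ are non-zero and have $\lambda^2\le0$. Equation (2.1) then shows that $K$ vanishes for $|\ell|\le3$ and is $sl(2)$ invariant at $\ell=4$. We may thus identify $\hat{\mathfrak g}_\ell$ with $\mathfrak g_\ell$ for $|\ell|\le3$. From (1.7),

$$\hat{\mathfrak g}_{\pm(\ell+1)}=\mathfrak g_{\pm1}\cdot\hat{\mathfrak g}_{\pm\ell}\qquad(\ell\ge0).\tag{2.2}$$

The IIB section $\Sigma$ is the top level $\ell=-2$ of $V$. It has a basis $k^1=b,\ k^2=f_1\cdot b,\dots,k^{10}$, with weights $\mu_a$, in which $(k^a,k^b)={\rm diag}(-1,1,\dots,1)$. It is killed by $sl(2)$ and by $\mathfrak g_{>0}$, and

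$$K^a{}_b\cdot k^c=\delta^c_bk^a-\tfrac12\delta^a_bk^c,\qquad(K^a{}_b,K^c{}_d)=\delta^a_d\delta^c_b-\tfrac12\delta^a_b\delta^c_d .\tag{2.3}$$

For $\xi\in\bar V$ put $\xi^a=(S\xi,k^a)$. Equations (1.10), (2.3) and (2.2) give

$$T(k^a,\xi)=\xi^bK^a{}_b+\text{positive levels},\qquad T(V,\bar\Sigma)=gl(10)\oplus\hat{\mathfrak g}_{<0}.\tag{2.4}$$

Here and below, a map applied to subspaces denotes the span of its values.

We next find the low levels of $\mathcal F$. Its weights have $\lambda^2\le\frac52$, and a weight with $\lambda^2=\frac52$ carries one state, a pure exponential. For $|\ell|\le1$, equation (2.1) forces $y_a=\pm\frac12$ and $s=\pm\ell$. Hence $\mathcal F_{-1}$, $\mathcal F_0$ and $\mathcal F_1$ are a doublet of three-forms, a five-form and a doublet of seven-forms.

At weight $\Lambda_1$ the primaries are $\partial\bar c$ and $h\bar c=C(b,h)$, with $h$ in the Cartan subalgebra of $E_{10}$. Conjugating by the Weyl group, we find that for any non-zero $v\in V$ whose weight $\mu$ lies in the orbit of $\Lambda_1$,

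$$\mathcal F^{\mu}=C(v,\mathfrak h),\qquad C(v,\mu)=0,\tag{2.5}$$

where $\mathcal F^\mu$ is the weight space.

If $R$ is the vertex operator of a real root orthogonal to $\mu_a$, then $k^a(z)$ has a simple pole with $R\mathbf c$. Thus $C(k^a,R)$ is a pure exponential with coefficient $\pm1$. On the form generators, $C(k^a,\cdot)$ is therefore the wedge product with $dx^a$.

By (2.1) the weights at level $-2$ are the $\mu_a$ and the $\mu_a+\alpha$, with $\alpha$ a root of $\mathfrak g_0$ orthogonal to $\mu_a$. Consequently

$$\mathcal F_{-2}=C(\Sigma,gl(10))\oplus C(\Sigma,sl(2)).\tag{2.6}$$

The second summand is a triplet of one-forms, and its image under $S$ is a triplet of nine-forms.

On each of these spaces of forms, Schur's lemma makes $S$ proportional to the Hodge star, combined with $\epsilon_{ij}$ on each doublet index. The factor is $\pm1$, because $S$ permutes the pure exponentials up to sign.

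Now consider the space

$$\mathcal Z=\Psi(\Sigma;\bar V\otimes\bar V)=S\,C\big(V,\,gl(10)\oplus\hat{\mathfrak g}_{<0}\big).\tag{2.7}$$

It lies at levels $\ell\ge2$ and is stable under $\mathfrak g_{\ge0}$. By (2.6), its level two part consists of all the $sl(2)$ singlets in $\mathcal F_2$. We claim that

$$C(\Sigma,\hat{\mathfrak g}_\ell)\subset\mathcal Z\qquad(\ell\ge5).\tag{2.8}$$

By (2.2) it suffices to show that $\mathfrak g_1\cdot\mathcal F_2\subset\mathcal Z$. This is clear for the singlets, so it remains to show that $\mathfrak g_{-1}\cdot C(\Sigma,sl(2))\subset S\mathcal Z$.

By cyclicity for $\mathfrak g_0$, the latter space is generated by $f_9\cdot C(k^{10},f_{10})$. This vector has weight $\mu=\mu_{10}-\alpha_9-\alpha_{10}$, which is obtained from $\mu_{10}$ by reflecting in $\alpha_9$ and then in $\alpha_{10}$. Since $(\mu,\alpha_{10})\ne0$, the space $\mathfrak h$ is spanned by $\mu$ and the $K^a{}_a$. Equation (2.5) then gives $\mathcal F^\mu\subset C(V,gl(10))\subset S\mathcal Z$, which proves (2.8).

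For $k\in\Sigma$ and $n\ge1$ we have

$$k_{(n)}(a\mathbf c)=-\delta_{n1}(a\cdot k)_{(0)}\mathbf c\quad(a\in\mathfrak g_0),\qquad k_{(n)}(a\mathbf c)=0\quad(a\in\hat{\mathfrak g}_{>0}).\tag{2.9}$$

For $a\in\mathfrak h$ this follows from $[a_{(-1)},k_{(n)}]=(a\cdot k)_{(n-1)}$ and (1.6). Acting with $\mathfrak g_0$ gives the first formula in general. Acting repeatedly with $\mathfrak g_1$, which kills $\Sigma$ and $\mathbf c$, gives the second.

For $k,k'\in\Sigma$, the quantity $\Gamma_n(k,a;k',a')$ vanishes unless $a$ and $a'$ have the same level $\ell$. Combining (2.9) with (1.9), (1.10) and (1.16), we find for $n\ge1$

$$\begin{gathered}\Gamma_n=0\quad(\ell>0),\qquad\Gamma_{-n}=0\quad(\ell<0),\\ \Gamma_n=\delta_{n1}(a\cdot k,a'\cdot k'),\qquad\Gamma_{-n}=\delta_{n1}(\bar a\cdot k',\bar a'\cdot k)\quad(\ell=0).\end{gathered}\tag{2.10}$$

Our last identity concerns $\Omega$. The product $k^1(z)k^2(w)$ is regular, with value $-e^{-\delta}\mathbf b$ at $z=w$. The vector $k^1\otimes k^2$ generates $\Sigma\otimes\Sigma$ under $gl(10)$. Hence every product $k(z)k'(w)$ is regular, with value $A_{kk'}\mathbf b$. Here $A_{kk'}=-A_{k'k}$ is a primary of $\mathcal H_Q$ of conformal weight zero and level $-4$.

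We define a functional on $K$ by $\pi_{kk'}(\partial B)=-\langle A_{kk'}B\rangle_Q$. The state $B$ is fixed up to a multiple of the vacuum, which does not contribute. We claim that

$$\Omega\big(C(k,a),C(k',a')\big)=\pi_{kk'}(a\cdot a'+a'\cdot a).\tag{2.11}$$

The left side equals $-\langle a\mathbf c|k_{(0)}k'_{(0)}|a'\mathbf c\rangle$. It is antisymmetric in $k,k'$ and therefore symmetric in $a,a'$. Both sides vanish unless the levels of $a$ and $a'$ add up to four, so we may suppose that $a'$ has positive level.

By (2.9) we can then replace $k_{(0)}k'_{(0)}$ by $\sum_nk_{(-n)}k'_{(n)}$, which gives $-\langle a|A_{kk'}(1)|a'\rangle_Q$. The three-point function of $a(z_1)$, $A_{kk'}(z)$ and $a'(z_2)$ is a constant times $(z_1-z_2)^{-2}$. The operator product of $a$ with $a'$ shows that the constant is $\langle A_{kk'}\,a_{(1)}a'\rangle_Q$. The further derivative terms in (1.8) have zero two-point function with $A_{kk'}$, and (2.11) follows.

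## 3. The Non-linear Realisation

We solve the section condition by taking the generalised derivative to be $k^m\partial_m$, where the $k^m$ span $\Sigma$ or any $G$-translate of it. The group element $\mathcal V(x)\in G$ is locally a finite product of exponentials of Cartan and real root generators, with smooth coefficients. All other fields locally take values in finite dimensional subspaces. There is no bound on the levels that may occur, but every sum below is finite.

We put

$$\omega_m=\partial_m\mathcal V\,\mathcal V^{-1},\qquad\kappa^m=\mathcal Vk^m .\tag{3.1}$$

The other fields are a one-form $\zeta_m\in\bar V\otimes\bar V$ and a one-form $P_m\in\hat{\mathfrak g}$ whose image in $\mathfrak g$ is $\omega_m+\bar\omega_m$. The field $\zeta_m$ and the freedom to shift $P_m$ by $K$ are the counterparts of the constrained fields of [9,10].

The field strength and the duality equation are

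$$\begin{gathered}F=X+Z,\qquad X=C(\kappa^m,P_m),\qquad Z=\Psi(\kappa^m;\zeta_m),\\ E\equiv(1-S)F=0 .\end{gathered}\tag{3.2}$$

By (1.14), the $\overline{R(2\Lambda_1)}$ part of $\zeta_m$ drops out of $F$, and its $\overline{R(\Lambda_2)}$ part enters as a shift of $P_m$.

Let $|x|^2=\eta(x,x)$, $J_m=\mathcal V^{-1}P_m$ and $\pi^{mn}=\pi_{k^mk^n}$. The pseudo-Lagrangian, modelled on that of [10], is

$$\begin{aligned}\mathcal L&=\mathcal L_{pot}+\tfrac12|X|^2-\tfrac14|F|^2+\tfrac12\Omega(X,Z)+\mathcal L_{top},\\ \mathcal L_{pot}&=-\tfrac14(\kappa^m,\kappa^n)(P_m,P_n)+\tfrac12\sum_{q\ge1}\Gamma_{-q}(\kappa^m,P_m;\kappa^n,P_n),\\ \mathcal L_{top}&=\pi^{mn}\big(\partial_{[m}J_{n]}+\tfrac12J_{[m}\cdot J_{n]}\big).\end{aligned}\tag{3.3}$$

The image of $J_m$ in $\mathfrak g$ is $M^{-1}\partial_mM$, with $M=S\mathcal V^{-1}S\mathcal V$. By the Maurer–Cartan equation, the argument of $\pi^{mn}$ therefore lies in $K$.

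A rigid transformation acts by $\mathcal V\to\mathcal Vg^{-1}$ and $k^m\to gk^m$, with $g\in G$. It leaves $\kappa^m$, $P_m$ and $\zeta_m$ fixed and sends $J_m$ to $gJ_m$. A local transformation acts on $\mathcal V$, $P_m$ and $\zeta_m$ from the left by an element $h(x)\in G$ that commutes with $S$. All our maps are equivariant, so $\mathcal L$ and the equation $E=0$ are invariant under both.

For a gauge parameter $\xi(x)\in\bar V$ we put $\xi_{mn}=\mathcal V\partial_m\partial_n\xi$. Let $L_\xi$ be the ordinary Lie derivative along $\xi^m$. The generalised diffeomorphisms are

$$\begin{aligned}\delta\mathcal V&=L_\xi\mathcal V-\mathcal V\,T(k^n,\partial_n\xi),\\ \delta P_m&=L_\xi P_m-(1-S)\,T(\kappa^n,\xi_{mn}),\\ \delta\zeta_m&=L_\xi\zeta_m-\bar\kappa^n\otimes\xi_{mn}.\end{aligned}\tag{3.4}$$

The second line projects to the variation of $\omega_m+\bar\omega_m$ implied by the first. By (2.3) and (2.4), $\kappa^m$ transforms as a vector density of weight $\frac12$.

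The term $C(\kappa^m,T(\kappa^n,\xi_{mn}))$ in $\delta X$ vanishes, because $\kappa^{(m}\otimes\kappa^{n)}\in R(2\Lambda_1)$. Using (1.10) and (1.12) for the remaining terms, we obtain

$$\delta F=\xi^m\partial_mF+\tfrac12\partial_m\xi^m\,F-(1+S)Y,\qquad Y=C\big(\kappa^m,T(S\xi_{mn},\bar\kappa^n)\big).\tag{3.5}$$

Since $(1-S)(1+S)=0$, the quantity $E$ is a scalar density. *The duality equation is therefore gauge invariant to all levels.*

## 4. IIB Supergravity from $E_{11}$

We now take the section to be $\Sigma$. As in [10], we work on the patch where a local transformation brings the group element to the parabolic form

$$\mathcal V=\mathcal V_0N,\qquad\theta_m=\partial_mN\,N^{-1}\in\mathfrak g_{>0}.\tag{4.1}$$

The level zero factor $\mathcal V_0$ contains the vielbein, the dilaton $\sigma$ and the axion $\chi$. The factor $N$ contains the potentials $A^i_{(2)},A_{(4)},A^i_{(6)},A^{ij}_{(8)}$ and the higher fields. Since $\mathfrak g_{>0}$ is generated by real root generators, these potentials can be prescribed freely.

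A subscript $r$ on $X$, $Z$, $F$ or $E$ denotes the level. Thus $X_r$ is built from the level $r+2$ part of $P_m$, and $Z_r=0$ for $r\le1$.

We first analyse the duality equation. Since $SE=-E$, it is equivalent to

$$E_r=X_r+Z_r-SX_{-r}=0\qquad(r\ge0).\tag{4.2}$$

The field $Z$ is an arbitrary element of $\mathcal Z$. By (2.7) and (2.8), both $X_r$ and $SX_{-r}$ lie in $\mathcal Z$ for $r\ge3$. So do their singlet parts for $r=2$. These components of (4.2) can always be solved algebraically for $\zeta_m$. The only conditions on the other fields are

$$E_0=0,\qquad E_1=0,\qquad E_2\big|_{\rm triplet}=0 .\tag{4.3}$$

The first is the self-duality of the five-form. The others relate the seven-forms to the three-forms and the nine-forms to the scalar currents. They are the $SL(2)$ covariant counterparts of equations (1.28) and (1.29) of [2].

We now turn to the pseudo-Lagrangian. In the first term of $\mathcal L_{pot}$, the levels $\ell$ and $-\ell$ contribute equally. Using (2.10) and the sum rule (1.16), we find

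$$\mathcal L_{pot}=\mathcal L_0-\tfrac12\sum_{r\ge-1}|X_r|^2,\tag{4.4}$$

where $\mathcal L_0$ is the contribution of the level zero current $P^{(0)}_m$.

By (2.3), $\gamma^{mn}\equiv(\kappa^m,\kappa^n)=\sqrt{-g}\,g^{mn}$, and $\partial_m\gamma^{np}=(P_m^{(0)}\cdot\kappa^n,\kappa^p)$. In terms of matrices acting on $\Sigma$, the Killing form of $gl(10)$ is ${\rm tr}\,xy-\frac18{\rm tr}\,x\,{\rm tr}\,y$. Writing $\Delta_m=\gamma^{-1}\partial_m\gamma$, we obtain

$$\begin{aligned}\mathcal L_0={}&-\tfrac14\gamma^{mn}\big({\rm tr}\,\Delta_m\Delta_n-\tfrac18{\rm tr}\,\Delta_m\,{\rm tr}\,\Delta_n\big)+\tfrac12\gamma_{pq}\,\partial_m\gamma^{np}\,\partial_n\gamma^{mq}\\&-\tfrac12\gamma^{mn}\big(\partial_m\sigma\partial_n\sigma+e^{2\sigma}\partial_m\chi\partial_n\chi\big).\end{aligned}\tag{4.5}$$

The first line is Goldberg's form of the Einstein Lagrangian [16], in which the trace term has coefficient $1/(D-2)$. It equals $\sqrt{-g}R$ up to a total derivative.

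From (1.11) we have $|E_r|^2=|F_r|^2-|F_{-r}|^2-2\Omega(F_{-r},F_r)$. Substituting this and (4.4) in (3.3) gives

$$\mathcal L=\mathcal L_0-\tfrac12|F_{-1}|^2-\tfrac14|F_0|^2-\tfrac14\sum_{r\ge1}|E_r|^2+\mathcal L_{top}-\tfrac12\sum_{r\ge1}\Omega(X_{-r},X_r).\tag{4.6}$$

To evaluate $\mathcal L_{top}$ we write $NJ_m=\hat\theta_m+\rho_m$. Here $\hat\theta_m\in\hat{\mathfrak g}_{>0}$ projects to $\theta_m$, and $\rho_m\in\hat{\mathfrak g}_{\le0}$. The functional $\pi^{mn}$ is invariant under $N$ and is non-zero only at level four.

Let $D\in\mathfrak h$ be the level operator. The space $\mathfrak g_4\cdot D$ is a complement to $K_4$ in $\hat{\mathfrak g}_4$. We extend $\pi^{mn}$ by zero on this space and on all other levels. Then

$$\mathcal L_{top}=\pi^{mn}\Big(\partial_m\hat\theta_n-\tfrac12\hat\theta_m\cdot\hat\theta_n+\tfrac12\big(\rho_m\cdot\hat\theta_n+\hat\theta_n\cdot\rho_m\big)\Big).\tag{4.7}$$

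The first term is a total derivative. By (2.11), the last is $\frac12\sum_{r\ge2}\Omega(X_{-r},X_r)$.

For the middle term, take $x\in\mathfrak g_\ell$ and $y\in\mathfrak g_{4-\ell}$ with $0<\ell<4$. The extended functional vanishes on $[x,y]\cdot D=\ell\,y\cdot x-(4-\ell)\,x\cdot y$. Hence

$$\pi^{mn}(x\cdot y)=\tfrac\ell4\,\pi^{mn}(x\cdot y+y\cdot x).$$

By (2.11) the middle term is then $-\frac12(\frac14-\frac34)\Omega(X_{-1},X_1)$. Equation (4.6) now becomes (0.1), with

$$\mathcal L_{IIB}=\mathcal L_0-\tfrac12|F_{-1}|^2-\tfrac14|F_0|^2-\tfrac14\Omega(F_{-1},F_1).\tag{4.8}$$

This also proves the gauge invariance of the pseudo-action. By (2.4), the transformations (3.4) preserve the parabolic form and act on $\mathcal V_0$ as ordinary diffeomorphisms. The term $Y$ in (3.5) has level at most $-2$, so $SY$ has level at least $2$. Hence $F_{-1}$, $F_0$, $F_1$ and all the $E_r$ are scalar densities of weight $\frac12$, and $\delta\mathcal L\simeq0$.

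We next vary (4.8) by $\delta\mathcal V=\mathcal V_0\lambda N$, with $\lambda(x)$ in $\mathfrak g_2$, $\mathfrak g_1$ or $sl(2)$. For this calculation we remove the factor $\mathcal V_0$ from $F$ and $E$, and conjugate $S$ accordingly. On forms, $\Omega$ is then a constant multiple of the wedge product, and $d\lambda=C(k^m,\partial_m\lambda)$ is the exterior derivative. For $|r|\le1$, the variation of $F_r$ is the level $r$ part of $d\lambda+\lambda\cdot X_+$, where $X_+=C(k^m,\hat\theta_m)$.

Let $\varpi^{mn}(x,y)=\Omega(C(k^m,x),C(k^n,y))$. It is antisymmetric in $m,n$ and invariant under $sl(2)$ and $\mathfrak g_{>0}$. Integrating by parts and using $2\partial_{[m}\theta_{n]}=[\theta_m,\theta_n]$, we get

$$\Omega(X_+,d\lambda)\simeq\varpi^{mn}(\partial_m\hat\theta_n,\lambda)=\tfrac12\varpi^{mn}(\hat\theta_m\cdot\hat\theta_n,\lambda)=-\tfrac12\Omega(X_+,\lambda\cdot X_+).\tag{4.9}$$

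Terms in $K_4$ could enter only for $\lambda\in sl(2)$, and they drop out because they are singlets.

For $\lambda\in\mathfrak g_2$ we have $\delta\mathcal L_{IIB}=-\frac12\Omega(SF_0,d\lambda)-\frac14\Omega(F_{-1},\lambda\cdot F_{-1})$. For $\lambda\in\mathfrak g_1$, equation (4.9) shows that the last term of (4.8) varies into $-\frac12\Omega(F_0,\lambda\cdot F_{-1})$. For $\lambda\in sl(2)$ that term is invariant, while (1.16) and (2.10) give $\delta\mathcal L_0=-\Omega(SF_{-2},d\lambda)$. Adding the kinetic terms and applying (4.9), we find

$$\delta\mathcal L_{IIB}\simeq\begin{cases}\frac12\Omega(E_0,d\lambda),&\lambda\in\mathfrak g_2,\\ \Omega(E_1,d\lambda)+\frac12\Omega(E_0,\lambda\cdot F_{-1}),&\lambda\in\mathfrak g_1,\\ \Omega(E_2,d\lambda)+\Omega(E_1,\lambda\cdot F_{-1}),&\lambda\in sl(2).\end{cases}\tag{4.10}$$

We can now identify (4.8). Let $R$ be a form generator whose root is orthogonal to $\mu_a$. By (1.3), all $\Gamma_n(k^a,R;k^a,R)$ with $n\ne0$ vanish. The sum rule gives $|C(k^a,R)|^2=(k^a,k^a)(\bar R,R)$, which equals one for spatial indices. Thus $|\cdot|^2$ is the usual norm $\frac1{p!}F_{a_1\dots a_p}F^{a_1\dots a_p}$ on the three-forms and the five-form. The two factors of $\kappa^m$ supply $\sqrt{-g}$.

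The non-zero structure constants in $[\mathfrak g_1,\mathfrak g_1]$ are $\pm1$. After choosing the sign of $A_{(4)}$, the five-form is therefore

$$F_{(5)}=dA_{(4)}+\tfrac12\big(A^1_{(2)}\wedge dA^2_{(2)}-A^2_{(2)}\wedge dA^1_{(2)}\big).$$

Up to a total derivative, the first three terms of (4.8) are

$$\begin{aligned}\sqrt{-g}\,\Big(&R-\tfrac12|d\sigma|^2-\tfrac12e^{2\sigma}|d\chi|^2-\tfrac12e^{-\sigma}|dA^1_{(2)}|^2\\&-\tfrac12e^{\sigma}|dA^2_{(2)}-\chi\,dA^1_{(2)}|^2-\tfrac14|F_{(5)}|^2\Big).\end{aligned}\tag{4.11}$$

The last term of (4.8) is a constant multiple of $\epsilon_{ij}\,dA^i_{(2)}\wedge F^j_{(7)}$. By $GL(10)\times SL(2)$ covariance, $F^j_{(7)}$ is a linear combination of

$$dA^j_{(6)},\qquad A_{(4)}\wedge dA^j_{(2)},\qquad A^j_{(2)}\wedge dA_{(4)},\qquad A^j_{(2)}\wedge\epsilon_{kl}A^k_{(2)}\wedge dA^l_{(2)} .$$

The first contributes a total derivative. The last contributes the square of a five-form, which is zero. What remains is a multiple of $A_{(4)}\wedge dA^1_{(2)}\wedge dA^2_{(2)}$, up to a total derivative.

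By the first line of (4.10), its coefficient is the one for which the $A_{(4)}$ equation is the exterior derivative of the self-duality condition. This condition also fixes the Chern–Simons coefficient in the IIB pseudo-action [12]. Hence (4.8) is the IIB pseudo-Lagrangian, and (0.1) is proved.

Suppose now that $E=0$. The sum of squares in (0.1) has zero first variation, so the Euler–Lagrange equations of $\mathcal L$ are those of $\mathcal L_{IIB}$. Together with $E_0=0$, these are all the bosonic equations of IIB supergravity.

Conversely, take a solution of IIB supergravity and choose the remaining fields arbitrarily. The second line of (4.10) shows that $E_1$ is a closed seven-form. By the Poincaré lemma it can be removed locally by a shift of $A^i_{(6)}$. The third line then shows that the triplet part of $E_2$ is closed, and a shift of $A^{ij}_{(8)}$ removes it. Equations (4.3) now hold, and the rest of $E=0$ is solved by a choice of $\zeta_m$. By (0.1) the resulting configuration is a stationary point of $\mathcal L$. This completes the proof of the result stated in the introduction.

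## 5. Discussion

We have given an $E_{11}$ covariant formulation of the full bosonic IIB theory that uses no level truncation and no conjectural identity. The coefficients in the Einstein equation, which were an input in [2], follow from (3.3) and the sum rule (1.16). The construction works because the involution $S$ preserves the degree $p$. It therefore acts on the field strengths themselves, and $\eta$ exists without any knowledge of how $\mathcal F$ decomposes.

We have not shown that $\eta$ exists on the degree $-1$ part of the tensor hierarchy algebra of [7], nor that this module is isomorphic to $\mathcal F$. Our result is that the theory can be built without settling those questions. Our module $K$ is also larger than $\overline{R(\Lambda_2)}$, since by (1.8) it contains $\partial e^{n\delta}$ for every $n\neq0$. Section four shows that the additional components impose no condition on the supergravity fields.

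As in every exceptional field theory, a general $E_{11}$ transformation moves the section. Only the stabiliser of $\Sigma$ acts within one ten dimensional description. Our analysis is local and bosonic, and we have not studied the closure of the transformations (3.4) on the constrained fields. It would be interesting to know whether $\mathcal F$ also allows an all-level proof of the supersymmetry identities proposed in [9].
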